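\documentclass[10pt]{amsart}
\usepackage{amssymb}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}
\theoremstyle{remark}
\newtheorem{remark}{Remark}

\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\Cstar}{{\CC^\times}}
\newcommand{\ev}{\operatorname{ev}}
\newcommand{\Ev}{\operatorname{Ev}}
\newcommand{\rk}{\operatorname{rk}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\be}{\mathbf{e}}
\newcommand{\bq}{\mathbf{q}}
\newcommand{\bt}{\mathbf{t}}

\begin{document}
\title{Givental's Lagrangian Cone and the Thom Isomorphism}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
  Coates showed that Givental's Lagrangian cone for a smooth projective
  variety $X$, dilaton shift included, is an equivariant push-forward
  from open subsets of the spaces of stable maps to $X\times\PP^1$.  We
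  prove this without virtual localization.  Each open subset is a vector
  bundle, and its virtual class is pulled back from the base, so the
  Thom isomorphism computes the push-forward.  All but two of the
  bundles have rank two.  The other two give the dilaton shift.
\end{abstract}

\maketitle

\section{Introduction}

Givental packages the genus-zero Gromov--Witten invariants of a smooth
projective variety $X$ as a Lagrangian cone $\cL$ in the space
$\cH=H^\bullet(X)(\!(z^{-1})\!)$ \cite{Givental:symplectic}.  His
definition involves a translation $\bq(z)=\bt(z)-z$, the dilaton shift.
Coates \cite{Coates}, extending a construction of Braverman
\cite{Braverman}, found a geometric source for this translation.  Let
$G_{n,d}$ be the stack of $n$-pointed genus-zero stable maps to
$X\times\PP^1$ of degree $(d,1)$ for which the preimage of
$\infty\in\PP^1$ is one smooth unmarked point.  Coates's theorem says
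that equivariant push-forward from the stacks $G_{n,d}$ to $X$ produces
$\cL$, with the shift already in place.

His proof has three inputs.  The first is a localization theorem for the
equivariant Borel--Moore homology of stacks.  The second is the virtual
localization theorem of Graber and Pandharipande \cite{GP}.  The third
is the identification of the fixed stacks, together with the fixed and
moving parts of the obstruction theory along them.  The later variants
of the calculation that we know, such as \cite{CFK,Nabijou}, also use
virtual localization.  The proof given here uses neither localization
theorem, and does not decompose any obstruction theory.

Here is the idea.  Take an $(n+1)$-pointed genus-zero stable map
$C\to X$, and a function $h$ on $C$ which is regular except for at worst
a simple pole at the last marked point $x$.  The graph of $h$ is a point
of $G_{n,d}$, provided that for constant $h$ we count the vertical line
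over $x$ as part of the graph.  Unless $d=0$ and $n\le1$, every point of
$G_{n,d}$ arises in this way exactly once.  The functions $h$ form a
two-dimensional vector space, so $G_{n,d}$ is a vector bundle over the
space $X_{0,n+1,d}$ of stable maps to $X$.  Pushing forward from a
vector bundle means dividing by its Euler class, and the theorem can be
read off from the following table.
\[
\begin{array}{c|c|c|c}
  (n,d) & \text{base of } G_{n,d} & \text{rank} & \text{Euler class}\\
  \hline
  (0,0) & X & 0 & 1\\
  (1,0) & X & 1 & -z\\
  \text{all others} & X_{0,n+1,d} & 2 & (-z)(-z-\psi_{n+1})
\end{array}
\]

The tools come from earlier work.  Graph spaces, and the last Euler
class in the table, are familiar from \cite{Givental:equivariant}.  The
closest precedent for our parametrization is due to Behrend and
O'Halloran \cite[\S3]{BO}.  They build stable maps to projective space
from functions with simple poles at the marked points of a stable curve,
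inserting a line wherever a pole disappears; we apply the one-pole case
to the domain of a stable map.  Related descriptions are Oprea's
Bia{\l}ynicki-Birula cells in spaces of stable maps \cite{Oprea} and,
when $X$ is a point, the De Concini--Procesi model of the braid
arrangement, which is a line bundle over $\overline{M}_{0,n+1}$
\cite{DCP}.  We handle virtual classes with a formula of Siebert
\cite{Siebert}, in the form also used by McLean \cite{McLean}.  What we
add is that these tools describe all of $G_{n,d}$, with its virtual
class, for every $X$.

Section~\ref{section:formalism} sets up notation.
Section~\ref{section:calculation} states and proves the theorem.  The
Appendix derives Siebert's formula, in a few lines, from the definition
of the virtual class.

\section{Givental's Formalism in Genus Zero}
\label{section:formalism}

\subsection{Stable maps and virtual classes}

Throughout, $X$ is an arbitrary smooth complex projective variety.  We
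write $X_{0,n,d}$ for the stack of $n$-pointed genus-zero stable maps to
$X$ of degree $d\in H_2(X;\ZZ)$.  We consider only effective degrees,
including $0$, since the other stacks are empty.  At the $i$th marked
point we have the evaluation map $\ev_i$, the cotangent line $L_i$, and
the class $\psi_i=c_1(L_i)$.  The same symbols are used for maps to
$X\times\PP^1$, where $\ev_i$ is understood to be followed by the
projection to $X$.  In both settings $\pi$ is the projection from the
universal curve and $f$ is the map from that curve to $X$.

The group $\Cstar$ acts trivially on $X$, on $\PP^1=\CC\cup\{\infty\}$
by $\lambda\cdot w=\lambda^{-1}w$, and on stable maps by composition.
We have $H^\bullet_\Cstar(pt)=\CC[z]$, where $z$ is the Chern class of
the representation of weight $1$.

Fix an embedding $X\subset\PP^r$, with normal bundle $N$.  Let
$W\subset W'$ be either $X\subset\PP^r$ or
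$X\times\PP^1\subset\PP^r\times\PP^1$.  Let $Y'$ be an invariant open
substack of a stack of genus-zero stable maps to $W'$.  Let
$Y\subset Y'$ be the closed substack of maps which factor through $W$
and have a prescribed degree there.  The bundles $T_{W'}$ and $N$ are
globally generated, so their pull-backs to a genus-zero curve have no
$H^1$.  Hence $Y'$ is smooth of the expected dimension \cite{BM}, and
$V_Y=\pi_\star f^\star N$ is a vector bundle on $Y$ whose formation
commutes with base change.  The equivariant virtual class
\cite{Behrend,BF} is
\begin{equation}
  \label{eq:Siebert}
  [Y]^{vir}=\big\{c(V_Y)\cap s(Y,Y')\big\}_{\dim Y'-\rk V_Y}.
\end{equation}
Here $c$ is the total Chern class, $s$ is the Segre class, and
$\{\cdot\}_k$ is the part of dimension $k$.  This is Siebert's formula;
see the Appendix.

\subsection{The cone}

Let $\bt(z)=\sum_{l,\nu}t_l^\nu\phi_\nu z^l$, where $\{\phi_\nu\}$ is a
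basis of $H^\bullet(X;\CC)$ with Poincar\'e dual basis $\{\phi^\nu\}$.
The genus-zero descendant potential is
\[
\cF^0_X=\sum_{n,d}\frac{Q^d}{n!}\int_{[X_{0,n,d}]^{vir}}\Theta_n,
\qquad\text{where}\quad
\Theta_n=\prod_{i=1}^n\ev_i^\star\bt(\psi_i).
\]
All sums over $n$ and $d$ are formal series in the $t_l^\nu$ and the
Novikov variable $Q$.  The cone $\cL\subset\cH$ is the graph of
$d\cF^0_X$, placed over $\bq(z)=\bt(z)-z$.  In other words, it consists
of the points
\[
J(\bt)=-z+\bt(z)+\sum_{l,\nu}
\frac{\partial\cF^0_X}{\partial t_l^\nu}\,\phi^\nu(-z)^{-1-l}.
\]
Differentiating by $t_l^\nu$ adds a marked point carrying
$\phi_\nu\psi^l$.  Summing the geometric series in $l$ gives
\begin{equation}
  \label{eq:cone}
  J(\bt)=-z+\bt(z)+\sum_{(n,d)\ne(0,0),(1,0)}\frac{Q^d}{n!}\,
  (\ev_{n+1})_\star\left[\frac{\Theta_n}{-z-\psi_{n+1}}
    \cap[X_{0,n+1,d}]^{vir}\right].
\end{equation}

\section{The Push-Forward Calculation}
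\label{section:calculation}

\subsection{The push-forward at infinity}

Let $G=G_{n,d}$ be the open substack of $(X\times\PP^1)_{0,n,(d,1)}$
formed by the maps $(f,g):\Sigma\to X\times\PP^1$ for which
$g^{-1}(\infty)$ is one smooth unmarked point $x_\infty$.  In
\cite{Coates} it is denoted $(X\times\PP^1)^{op}_{0,n,(d,1)}$.  Let
$\ev_\infty:G\to X$ send such a map to $f(x_\infty)$, and let
$\iota:F\to G$ be the inclusion of the $\Cstar$-fixed locus.

We work in $\Cstar$-equivariant Borel--Moore homology \cite{EG},
tensored with $\CC(z)$, and identify the homology of $X$ with its
cohomology.  Following Braverman and Coates, the virtual push-forward of
$\alpha\in H^\bullet_\Cstar(G)$ is
\begin{equation}
  \label{eq:push}
  (\ev_\infty)_\star\alpha=(\ev_\infty\circ\iota)_\star\,
  (\iota_\star)^{-1}\big(\alpha\cap[G]^{vir}\big).
\end{equation}
This makes sense once $F$ is known to be proper and $\iota_\star$ to be
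invertible; both facts will come out of the proof.  Write $\Ev_\infty$
for the sum of the maps \eqref{eq:push} over all $n$ and $d$.

\begin{theorem}[Coates]
  \label{theorem:main}
  We have
  \[
  \Ev_\infty\left((-z)\sum_{n,d}\frac{Q^d}{n!}
    \prod_{i=1}^n\ev_i^\star\bt(\psi_i)\right)=J(\bt).
  \]
  As $\bt$ varies, therefore, the left-hand side sweeps out $\cL$.
\end{theorem}

\subsection{The Proof of Theorem \ref{theorem:main}}

We will show that, for each $n$ and $d$:
\begin{itemize}
\item[$(*)$] $G$ is the total space of a vector bundle $p:E\to M$ over a
  proper Deligne--Mumford stack, $\Cstar$ acts by scaling the fibers
  with weight $-1$, and $[G]^{vir}=p^\star\gamma$ for some class
  $\gamma$ on $M$.
\end{itemize}
Granted $(*)$, the fixed locus is the zero section.  The Thom
isomorphism says that $p^\star$ is invertible, and the self-intersection
formula says that $\iota_\star\beta=p^\star(\be(E)\cap\beta)$.  The
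equivariant Euler class $\be(E)$ is $(-z)^{\rk E}$ plus a nilpotent
class, so it is invertible.  Hence $\iota_\star$ is invertible, and by
the projection formula \eqref{eq:push} becomes
\begin{equation}
  \label{eq:Thom}
  (\ev_\infty)_\star\alpha=(\ev_\infty\circ\iota)_\star
  \left[\frac{\iota^\star\alpha}{\be(E)}\cap\gamma\right].
\end{equation}

At any point of $G$ the map $g$ has degree one.  It is thus an
isomorphism on one component $R$ of $\Sigma$, the one containing
$x_\infty$, and is constant on each of the others.

\subsubsection*{Case 1: $d=0$ and $n\le1$}

A leaf of the dual tree of $\Sigma$ other than $R$ would be contracted,
and so would need two marked points.  Hence $\Sigma=R$.  In any family,
then, $g$ identifies the domain with $\PP^1$ and $f$ is constant along
it, so $G=X\times\CC^n$.  These maps are unobstructed, so $(*)$ holds
with $M=X$, $\gamma=[X]$ and $\be(E)=(-z)^n$.  When $n=1$, the line
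$L_1$ is the cotangent line of $\CC$, which has weight $1$, so
$\psi_1=z$.  By \eqref{eq:Thom},
\begin{equation}
  \label{eq:unstable}
  (\ev_\infty)_\star\big[(-z)\Theta_0\big]=-z,
  \qquad
  (\ev_\infty)_\star\big[(-z)\Theta_1\big]=\bt(z).
\end{equation}

\subsubsection*{Case 2: all other $(n,d)$}

Let $M=X_{0,n+1,d}$, let $x$ be the last marked point, and put
$E=\pi_\star\cO(x)$, with $\Cstar$ acting by weight $-1$.  In genus zero
$R^1\pi_\star\cO=0$, so taking the polar part at $x$ gives an exact
sequence
\[
0\longrightarrow\cO\longrightarrow E\longrightarrow L_{n+1}^\vee
\longrightarrow0
\]
which commutes with base change.  Thus $E$ is a bundle of rank two, and
\begin{equation}
  \label{eq:Euler}
  \be(E)=(-z)(-z-\psi_{n+1}).
\end{equation}

\medskip\noindent\emph{The graph map.}
A map from a scheme $S$ to $E$ is a family $(C,x_1,\dots,x_n,x,f)$ of
stable maps over $S$ together with a section $h$ of $\cO_C(x)$.  Let
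$\mathbf{1}$ be the canonical section of $\cO_C(x)$, write $w=w_1/w_0$,
and define
\[
\Gamma_h=\{w_0\,h=w_1\,\mathbf{1}\}\subset C\times\PP^1.
\]
Over a geometric point of $S$ there are two possibilities:
\begin{itemize}
\item[(a)] $h$ has a pole at $x$, and $\Gamma_h\cong C$ is the graph of
  the degree-one map $h:C\to\PP^1$;
\item[(b)] $h$ is a constant $a$, and
  $\Gamma_h=(C\times\{a\})\cup(\{x\}\times\PP^1)$.
\end{itemize}
The equation cuts out a Cartier divisor in every fiber, so $\Gamma_h$ is
flat over $S$.  The projection $\rho:\Gamma_h\to C$ is an isomorphism
over $C-x$, so $x_1,\dots,x_n$ lift to $\Gamma_h$.  The $n$-pointed map
$(f\rho,w):\Gamma_h\to X\times\PP^1$ is stable.  Indeed, in (a) the
component which loses the marking $x$ is not contracted, and in (b) that
marking becomes a node and the new line is not contracted.  The only
point over $\infty$ is $(x,\infty)$, which is smooth and unmarked.  We
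obtain a morphism $\Phi:E\to G$.  It is equivariant because
$\Gamma_{\lambda^{-1}h}=\lambda\cdot\Gamma_h$.

\medskip\noindent\emph{The graph map is an isomorphism.}
Given a $\CC$-point of $G$, mark $x_\infty$ and forget $g$.  Only the
component $R$ can become unstable.  If it does not, take $C=\Sigma$,
$x=x_\infty$ and $h=g$; this inverts (a).  If it does, then $f|_R$ is
constant and $R$ has at most one special point besides $x_\infty$.
There must be a node on $R$, as otherwise $\Sigma=R$ and we are in
Case~1.  Take $C$ to be the union of the other components, $x$ to be the
node, and $h$ to be the constant $g(x)$; this inverts (b).  These
recipes respect isomorphisms, so $\Phi$ is an equivalence on groupoids
of $\CC$-points.

Let $M'$, $E'$, $G'$, $\Phi'$ be the corresponding objects for $\PP^r$,
in the degree $k$ to which $d$ maps.  Both $E'$ and $G'$ are smooth and
separated, of pure dimension $r+(r+1)k+n$.  By the last paragraph
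$\Phi'$ is representable, and over an \'etale chart of $G'$ it is a
bijective morphism between smooth complex varieties of the same pure
dimension.  By Zariski's main theorem it is an isomorphism.

Now $E\subset E'$ is the substack where $f$ factors through $X$ with
degree $d$, and $G\subset G'$ is the substack where $f\rho$ does.  These
conditions agree over any base $S$, because $\rho$ is an isomorphism
over $C-x$ and the complement of a Cartier divisor is schematically
dense.  So $\Phi$ is an isomorphism too, and $G$ is the restriction to
$M$ of the vector bundle $G'\to M'$.

\medskip\noindent\emph{The virtual class.}
Segre classes commute with flat pull-back
\cite[Proposition~4.2(b)]{Fulton}, so $s(G,G')=p^\star s(M,M')$.
Pulling sections back along $\rho$ gives an equivariant map of bundles
$p^\star V_M\to V_G$.  It is an isomorphism on fibers: this is clear in
(a), and in (b) the bundle $\rho^\star f^\star N$ is trivial on the new
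line.  As $\dim G'=\dim M'+2$, formula \eqref{eq:Siebert} gives
\[
[G]^{vir}=p^\star[M]^{vir}.
\]
This proves $(*)$.

Along the zero section $x_1,\dots,x_n$ lie on $C\times\{0\}$, where
$\Cstar$ acts trivially.  So $\iota^\star\Theta_n=\Theta_n$.  Also
$\ev_\infty\circ\iota=\ev_{n+1}$.  By \eqref{eq:Thom} and
\eqref{eq:Euler},
\begin{equation}
  \label{eq:stable}
  (\ev_\infty)_\star\big[(-z)\Theta_n\big]=
  (\ev_{n+1})_\star\left[\frac{\Theta_n}{-z-\psi_{n+1}}
    \cap[X_{0,n+1,d}]^{vir}\right].
\end{equation}

\medskip

Adding up \eqref{eq:unstable} and \eqref{eq:stable} with weights
$Q^d/n!$ gives \eqref{eq:cone}, as required. \qed

\begin{remark}
  The factor $-z$ in Theorem~\ref{theorem:main} is the Euler class of
  the constant functions $\cO\subset E$.  The two terms of the dilaton
  shift occur where the rank falls below two.  There the curve $C$ would
  be $\PP^1$ with one or two marked points, and the rank falls by the
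  dimension of its automorphism group.
\end{remark}

\begin{remark}
  Every step above holds in equivariant Chow groups with rational
  coefficients, and only $z$ has to be inverted.  Thus when $\bt$ has
  coefficients in the Chow ring of $X$, the push-forward is given by
  \eqref{eq:cone} modulo rational equivalence.
\end{remark}

\section*{Appendix: Siebert's Formula}

We recall Siebert's argument \cite[\S4]{Siebert} in the case needed for
\eqref{eq:Siebert}.  It uses two textbook properties of Segre classes of
cones \cite[Examples 4.1.6 and 4.1.8]{Fulton}.
\begin{itemize}
\item[{\bf S1}] If $0\to B\to K\to D\to0$ is an exact sequence of cones
  and $B$ is a vector bundle, then $s(D)=c(B)\cap s(K)$.
\item[{\bf S2}] If $D$ is a closed subcone of pure dimension in a vector
  bundle $V$, then its intersection with the zero section is
  $\{c(V)\cap s(D)\}_{\dim D-\rk V}$.
\end{itemize}
Like the compatibility with flat pull-back, these hold on
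Deligne--Mumford stacks with rational coefficients \cite{Vistoli}.  The
equivariant versions are the same statements on finite-dimensional
approximations to the Borel construction \cite{EG}.

Let $u$ be the universal map to $W$ over $Y$, and let $\mathfrak{M}$ be
the stack of prestable pointed curves of genus zero.  The stack $Y'$ is
smooth over $\mathfrak{M}$, and its relative tangent bundle restricts on
$Y$ to $B=\pi_\star u^\star T_{W'}$.  So the intrinsic normal cone of
$Y$ over $\mathfrak{M}$ is $\mathfrak{C}=[C_{Y/Y'}/B]$.  The normal
sequence of $W\subset W'$ represents $R\pi_\star u^\star T_W$ by the
complex $B\to V_Y$.  The obstruction theory therefore identifies
$\mathfrak{C}$ with $[D/B]$ for a closed cone $D\subset V_Y$ of pure
dimension $\dim Y'$.  By definition \cite{Behrend,BF}, $[Y]^{vir}$ is
the intersection of $D$ with the zero section.

The two projections from $K=C_{Y/Y'}\times_{\mathfrak{C}}D$ are
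$B$-torsors compatible with scaling, and so give exact sequences of
cones
\[
0\to B\to K\to C_{Y/Y'}\to0,\qquad 0\to B\to K\to D\to0.
\]
All of these objects are $\Cstar$-equivariant.  By ({\bf S1}) we have
$s(D)=c(B)\cap s(K)=s(Y,Y')$, and ({\bf S2}) then gives
\eqref{eq:Siebert}. \qed

\end{document}
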